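\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[The rectified $n$-harmonic map flow]{A simpler proof of global existence for the rectified $n$-harmonic map flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Hong's theorem that the rectified $n$-harmonic map flow, starting from any map of finite $n$-energy, has a global weak solution with finitely many singular points. The weighted integral estimates and the nonlinear Moser iteration of the original proof are replaced by one pointwise inequality for $|\nabla u|^2$. No regularity theory for degenerate systems is used.
\end{abstract}

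\maketitle

\section{Introduction}

Let $(M,g)$ and $N$ be closed Riemannian manifolds, where $\dim M=n\ge2$ and $N$ is realized as a submanifold of $\R^L$. Critical points of
\[E_n(u)=\frac1n\int_M|\nabla u|^n\,dv\]
among maps $u:M\to N$ are called $n$-harmonic maps. They solve
\[\tau_n(u):=\dv(|\nabla u|^{n-2}\nabla u)+|\nabla u|^{n-2}A(u)(\nabla u,\nabla u)=0,\]
where the second fundamental form $A$ is signed so that $\Delta u+A(u)(\nabla u,\nabla u)$ is tangent to $N$.

The idea of finding critical points by a heat flow is due to Eells and Sampson \cite{ES}. For $n=2$, Struwe \cite{St} constructed a global weak flow with finitely many singular points, and Chang, Ding and Ye \cite{CDY} showed that such points do occur. For $n>2$, Hungerb\"uhler \cite{Hung} constructed a global weak solution of $\partial_tu=\tau_n(u)$ with finitely many singular times. Cheung and Hong \cite{CH} gave examples of blow-up for that flow, and Misawa \cite{Mi} has reported finiteness of its singular set when the domain is $\R^n$. Hong \cite{Hong} introduced the rectified flow
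\begin{equation}\label{flow}
(1-a+a|\nabla u|^{n-2})\,\partial_tu=\tau_n(u),\qquad u(0)=u_0,
\end{equation}
and his main result, \cite[Theorem 1.1]{Hong}, is the one we reprove here:

\begin{thm}\label{main}
Let $a\in(0,1]$ and $u_0\in W^{1,n}(M,N)$. Then there are a weak solution $u:M\times[0,\infty)\to N$ of \eqref{flow}, finitely many times $0<T_1<\dots<T_l$ (possibly none) and finite sets $S_k\subset M$ such that
\[u\in C^{0,1/2}_{loc}\quad\text{and}\quad\nabla u\in L^\infty_{loc}\qquad\text{in }\ \big(M\times(0,\infty)\big)\setminus\bigcup_k\big(S_k\times\{T_k\}\big).\]
Moreover, $u(t)\to u(T_k)$ strongly in $W^{1,p}_{loc}(M\setminus S_k)$ as $t\to T_k$, for every $p<\infty$ and in particular for $p=n+1$.
\end{thm}

By a weak solution we mean a map $u\in C([0,\infty);L^2)$ with $u(0)=u_0$ which satisfies \eqref{flow} in distributions, together with
\begin{equation}\label{EI}
E_n(u(t))+\int_0^t\!\!\int_M(1-a+a|\nabla u|^{n-2})|\partial_tu|^2\le E_n(u_0)\qquad\text{for all }t.
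\end{equation}
If $a<1$ or $n=2$, then $\partial_tu\in L^2$ is the Sobolev derivative. If $a=1$ and $n>2$, then \eqref{flow} and \eqref{EI} involve $\partial_tu$ only where $\nabla u\ne0$, and its meaning is left implicit in \cite{Hong}. We show that on this set it is the weak limit of the difference quotients:
\begin{equation}\label{dq}
|\nabla u|^n\,\frac{u(\cdot,t+h)-u(\cdot,t)}{h}\longrightarrow|\nabla u|^n\,\partial_tu\qquad(h\to0)
\end{equation}
in distributions away from the times $T_k$. This determines $\partial_tu$ almost everywhere on $\{\nabla u\neq0\}$, and gives the Sobolev derivative wherever that exists.

The hard part of Theorem \ref{main} is the gradient bound under small energy. In \cite[Lemmas 2.3--2.5]{Hong} it comes from a second order estimate, a higher integrability estimate based on an exact cancellation between two tested equations, and a Moser iteration for the system. Smoothness of the approximate solutions is then obtained by a continuity argument in $a$. That argument starts from the $C^{1,\alpha}$ theory for $a=0$ in \cite{Hung}, which rests on \cite{DF}.

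We need none of these steps. In the pointwise equation for $s=\eps+|\nabla u|^2$, every term caused by the weight in \eqref{flow} contains a factor $\nabla s$. So it need not be cancelled: it is absorbed on passing to one fixed large power of $s$. Integrating against the heat kernel of a \emph{scalar linear} equation then gives a single inequality (Lemma \ref{key}). The upper bound for the kernel yields the gradient estimate, and the lower bound yields the smallness needed to continue the approximate solutions. Continuity in time follows from the maximum principle, also for $a=1$, when \eqref{EI} does not bound $\partial_tu$ in $L^2$.

\begin{rem}\rm
The scheme of restarting the flow at singular times is Struwe's \cite{St}, and Lemma \ref{energy} is Hong's observation. That a power of $s$ is a subsolution goes back to Uhlenbeck \cite{U} for elliptic systems. For the scalar normalized $p$-Laplace flow it is \cite[Lemma 3.1]{JS}, where Jin and Silvestre credit Garofalo and deduce a Lipschitz bound from linear theory. The closest work for maps, after \cite{Hong}, is that of Hupp and Mi\'skiewicz \cite{HM}. They prove a Bochner formula and $\eps$-regularity for a regularized $p$-harmonic version of the case $a=1$, with existence conditional on the lifespan of the approximations. The choice of a point in Lemma \ref{reg} is Schoen's \cite{Sc}. Lemma \ref{time} adds a Bernstein term to the usual barrier for scalar equations (compare \cite[Lemmas 4.1 and 4.3]{JS}). The blow-up step in Lemma \ref{cont} is the classical one of partial regularity theory \cite{GG}.
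\end{rem}

Besides textbook facts on Sobolev and Campanato spaces, we quote only short time existence for smooth strongly parabolic systems, interior estimates for linear parabolic systems, and Aronson's heat kernel bounds. Section 2 contains the estimates for an approximate flow. In Section 3 we pass to the limit and prove Theorem \ref{main}.

\section{Some estimates for an approximate flow}

Fix $a\in(0,1]$, and fix $R_0\le1$ such that $4R_0$ is less than the injectivity radius of $M$. Unless stated otherwise, constants depend only on $M$, $N$ and $a$. For $\eps\in(0,1]$ set
\[s=\eps+|\nabla u|^2,\quad e=\tfrac1ns^{n/2},\quad\kappa=s^{(n-2)/2},\quad\rho=1-a+a\kappa,\quad m=\kappa/\rho.\]
As a function of $s$, $m$ satisfies $0<m\le1/a$ and $0\le sm'\le\frac{n-2}2m$. We consider the flow
\begin{equation}\label{app}
\rho\,\partial_tu=\dv(\kappa\nabla u)+\kappa A(u)(\nabla u,\nabla u),
\end{equation}
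or equivalently
\begin{equation}\label{app2}
\partial_tu=mV,\qquad V=\Delta u+\frac{n-2}{2s}\nabla s\cdot\nabla u+A(u)(\nabla u,\nabla u).
\end{equation}

Let $\pi$ be the nearest point projection onto $N$, and extend $A$ near $N$ by $A=-D^2\pi$. For $\R^L$-valued maps, \eqref{app2} is a smooth quasilinear system whose leading coefficients $m\big(g^{ij}\delta^{\alpha\beta}+\frac{n-2}s\nabla^iu^\alpha\nabla^ju^\beta\big)$ are positive definite. So smooth initial data give a smooth solution for a short time \cite[Chapter 15]{T}. If the data lie in $N$, so does the solution. Indeed, for $\cL_0=\partial_t-m(\Delta+\frac{n-2}{2s}\nabla s\cdot\nabla)$, the vector $\cL_0(u-\pi(u))=-D\pi(u)\cL_0u$ is orthogonal to $u-\pi(u)$. Hence $\cL_0|u-\pi(u)|^2\le0$, and the maximum principle applies.

In this section $u:M\times[0,T^*)\to N$ is a maximal smooth solution of \eqref{app}.

\begin{lem}\label{energy}
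We have
\begin{equation}\label{de}
\partial_te=\dv\big(\kappa\langle\nabla u,\partial_tu\rangle\big)-\rho|\partial_tu|^2.
\end{equation}
Consequently, for every $\eta\in C^1(M)$,
\begin{equation}\label{loc}
\frac d{dt}\int_Me=-\int_M\rho|\partial_tu|^2,\qquad\frac d{dt}\int_M\eta^2e\le\frac na\int_M|\nabla\eta|^2e.
\end{equation}
\end{lem}

\begin{proof}
Multiply \eqref{app} by the tangent vector $\partial_tu$ to get \eqref{de}. Then integrate, using $2\kappa|\eta||\nabla\eta||\nabla u||\partial_tu|\le\eta^2\rho|\partial_tu|^2+nm|\nabla\eta|^2e$.
\end{proof}

Define the scalar operator
\[\cL=\partial_t-b^{ij}\nabla_i\nabla_j,\qquad b^{ij}=m\Big(g^{ij}+\frac{n-2}s\langle\nabla^iu,\nabla^ju\rangle\Big).\]
Note that $mg^{ij}\le b^{ij}\le(n-1)mg^{ij}$. Write $H=|\nabla^2u|$, where $u$ is viewed as a map into $\R^L$.

\begin{lem}\label{boch}
We have $|\cL u|\le CmH$ and
\[\cL s\le m\Big(-H^2+C\frac{|\nabla s|^2}s+Cs+Cs^2\Big).\]
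\end{lem}

\begin{proof}
The vector $A=A(u)(\nabla u,\nabla u)$ is minus the normal part of $\Delta u$, and $|\nabla s|\le2\sqrt sH$. Hence $|V|\le CH$, which gives the first claim. In an orthonormal frame,
\[\partial_ts=2m'\,\nabla_is\,\langle\nabla_iu,V\rangle+2m\langle\nabla_iu,\nabla_iV\rangle.\]
The first term is at most $CmH|\nabla s|/\sqrt s\le m(H^2+C|\nabla s|^2/s)$. For the three parts of $V$ in the second term, we have
\begin{align*}
2\langle\nabla_iu,\nabla_i\Delta u\rangle&=\Delta s-2H^2-2\,\mathrm{Ric}(\nabla u,\nabla u),\\
2\Big\langle\nabla_iu,\nabla_i\frac{\nabla s\cdot\nabla u}{2s}\Big\rangle&=\frac{\langle\nabla_iu,\nabla_ju\rangle}s\nabla_i\nabla_js+\frac{|\nabla s|^2}{2s}-\frac{|\nabla s\cdot\nabla u|^2}{s^2},\\
2\langle\nabla_iu,\nabla_iA\rangle&=-2\langle\Delta u,A\rangle=2|A|^2\le Cs^2.
\end{align*}
Adding these with the weights $m$, $(n-2)m$ and $m$ proves the second claim.
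\end{proof}

We recall Aronson's theorem \cite{A}. Let $c^{ij}(x,t)$ be symmetric and measurable on $\R^n\times\R$, with eigenvalues in $[\Lambda^{-1},\Lambda]$. The fundamental solution $G(x,t)=\Gamma(x_0,t_0;x,t)$ of $\partial_t-\partial_i(c^{ij}\partial_j)$ satisfies, for $\tau=t_0-t>0$,
\begin{equation}\label{G}
\int_{\R^n}G(x,t)\,dx=1,\qquad\frac{\exp(-C_0|x-x_0|^2/\tau)}{C_0\,\tau^{n/2}}\le G(x,t)\le\frac{C_0}{\tau^{n/2}},
\end{equation}
where $C_0=C_0(n,\Lambda)$. If $Z\in C^1_c(\R^n\times[t_1,t_0])$ and the distribution $\partial_tZ-\partial_i(c^{ij}\partial_jZ)$ is a bounded function $q$, then
\begin{equation}\label{rep}
Z(x_0,t_0)=\int_{\R^n}(GZ)(x,t_1)\,dx+\int_{t_1}^{t_0}\!\!\int_{\R^n}Gq\,dx\,dt.
\end{equation}

\begin{lem}\label{key}
There is a constant $\gamma\ge n+1$ with the following property. Let $\lambda\in(0,1]$ and $r\le R_0$, and suppose $s\le K$ on $B_r(x_0)\times[t_1,t_0]$. Then, in normal coordinates at $x_0$,
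\begin{multline*}
(s-\lambda)_+^\gamma(x_0,t_0)+\int_{t_1}^{t_0}\!\!\int_{B_{r/2}}G\,m\,(s-\lambda)_+^{\gamma-1}H^2\,dx\,dt\\
\le\int_{B_r}(Gs^\gamma)(x,t_1)\,dx+C(t_0-t_1)(r^{-2}+K)K^\gamma
\end{multline*}
for a function $G$ satisfying \eqref{G} with $C_0=C_0(M,a,\lambda)$.
\end{lem}

\begin{proof}
Let $f(s)=(s-\lambda)_+^\gamma$, so that $f\le sf'$ and $sf''\ge(\gamma-1)f'$. Take $\eta\in C_c^\infty(B_r)$ with $0\le\eta\le1$, $\eta=1$ on $B_{r/2}$ and $r|\nabla\eta|+r^2|\nabla^2\eta|\le C$. Put $Z=\eta^2f(s)$. Since $|\partial_kb^{ij}|\le Cm(1+H/\sqrt s)$, Lemma \ref{boch} and Young's inequality give
\begin{align*}
\partial_tZ-\partial_i(b^{ij}\partial_jZ)&\le\eta^2f'\cL s-m\eta^2f''|\nabla s|^2\\
&\quad+Cmf'\Big[\frac s{r^2}+\frac{\eta|\nabla s|}r+\Big(1+\frac H{\sqrt s}\Big)\Big(\eta^2|\nabla s|+\frac{\eta s}r\Big)\Big]\\
&\le mf'\Big[-\frac12\eta^2H^2+(C_1-\gamma)\eta^2\frac{|\nabla s|^2}s+C_1(r^{-2}+s)s\Big],
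\end{align*}
where $C_1$ is independent of $\gamma$ and $\lambda$. Choose $\gamma=\max\{C_1,n+1\}$ and drop the middle term.

Let $c^{ij}=b^{ij}$ at those points of $B_r\times[t_1,t_0]$ where $s>\lambda$, and $c^{ij}=\delta^{ij}$ elsewhere. These coefficients are uniformly elliptic, because $m(\lambda)\le m(s)\le1/a$ for $s>\lambda$. Also $c^{ij}\partial_jZ=b^{ij}\partial_jZ$, because $\nabla Z=0$ where $s\le\lambda$. The claim now follows from \eqref{rep}.
\end{proof}

Write $P_R(x_0,t_0)=\overline B_R(x_0)\times[\max\{t_0-R^2,0\},t_0]$. The following gradient estimate is valid up to the initial time.

\begin{lem}\label{reg}
There is $\eps_0>0$ with the following property. Let $R\le R_0$ and $1\le K\le R^{-2}$. Suppose that
\[\int_{B_R(x_0)}e(\cdot,t)\le\eps_0(KR^2)^{n/2}\qquad\text{for }\max\{t_0-R^2,0\}\le t\le t_0.\]
If $t_0<R^2$, suppose also that $s(\cdot,0)\le K$ on $B_R(x_0)$. Then $s\le16K$ on $P_{R/2}(x_0,t_0)$.
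\end{lem}

\begin{proof}
Let $\sigma\in[0,R)$ maximize $(R-\sigma)^2\max_{P_\sigma}s$, where $P_\sigma=P_\sigma(x_0,t_0)$. Let $K_*=\max_{P_\sigma}s$ be attained at $(x_*,t_*)$. If the claim fails, then $(R-\sigma)^2K_*>4R^2K$. Hence $K_*>4K\ge4$, and $r=R\sqrt{K/K_*}$ is less than $(R-\sigma)/2$. By the choice of $\sigma$, we have $s\le4K_*$ on $P_r(x_*,t_*)\subset P_{(R+\sigma)/2}$.

Let $\theta\in(0,1)$ and $t_1=\max\{t_*-\theta r^2,0\}$. Since $K_*r^2=KR^2\le1$, Lemma \ref{key} with $\lambda=1$ gives
\[(3K_*/4)^\gamma\le\int_{B_r(x_*)}(Gs^\gamma)(x,t_1)\,dx+C\theta K_*^\gamma.\]
If $t_*\ge\theta r^2$, the upper bound in \eqref{G} shows that the integral is at most
\[C(\theta r^2)^{-n/2}K_*^{\gamma-n/2}\,\eps_0(K_*r^2)^{n/2}=C\theta^{-n/2}\eps_0K_*^\gamma.\]
Otherwise $t_1=0$ and $t_0<r^2+\sigma^2<R^2$, so the integral is at most $K^\gamma\le(K_*/4)^\gamma$. Both cases are impossible if we choose first $\theta$ and then $\eps_0$ small.
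\end{proof}

Next we show that a gradient bound controls the motion in time.

\begin{lem}\label{time}
Let $r\le R_0$ and $1\le K\le r^{-2}$. If $s\le K$ on $\overline B_{2r}(x_0)\times[t_1,t_1+r^2]$, then
\[|u(x_0,t_1+r^2)-u(x_0,t_1)|\le C\sqrt K\,r.\]
\end{lem}

\begin{proof}
Put $\ell=r/\sqrt K$ and $d=\operatorname{dist}(\cdot,x_0)$. For a unit vector $\nu\in\R^L$ and a constant $\Lambda>0$, let $(x,t)$ be a maximum point on this cylinder of
\[\Psi=\langle u,\nu\rangle+\ell s-\frac{2d^2+\Lambda(t-t_1)}\ell.\]
Let $w$ be the maximum of $\sqrt{s(\cdot,t)}$ on the shortest geodesic from $x_0$ to $x$, attained at $y$. The inequalities $\Psi(y,t)\le\Psi(x,t)$ and $\Psi(x_0,t)\le\Psi(x,t)$ give
\[\ell w^2\le\ell s+wd,\qquad2d^2/\ell\le\ell s+wd\qquad\text{at }(x,t).\]
Adding them and using $2wd\le\ell w^2+d^2/\ell$, we find $d^2\le2\ell^2s\le2r^2$. So $x$ is an interior point, and $\nabla\Psi=0$ yields $\ell|\nabla s|\le\sqrt s+4d/\ell\le7\sqrt s$. If $t>t_1$, then Lemma \ref{boch} and $\ell K\le1$ imply
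\[0\le\cL\Psi\le m\Big(CH-\ell H^2+\frac C\ell+C\ell K^2\Big)-\frac\Lambda\ell\le\frac{C_2-\Lambda}\ell.\]
Take $\Lambda=C_2+1$. Then $t=t_1$, and $\Psi(x_0,t_1+r^2)\le\Psi(x,t_1)$ gives
\[\langle u(x_0,t_1+r^2)-u(x_0,t_1),\nu\rangle\le2r\sqrt K+\ell K+\Lambda r^2/\ell=(3+\Lambda)\sqrt K\,r.\qedhere\]
\end{proof}

The last lemma is qualitative, and is needed only for fixed $\eps$.

\begin{lem}\label{cont}
If $T^*<\infty$, then $s$ is unbounded on $M\times[0,T^*)$.
\end{lem}

\begin{proof}
Suppose that $s$ is bounded. In this proof constants may also depend on $\eps$, $T^*$ and $\sup s$. Fix $x_0\in M$, use normal coordinates on $B_{R_0}(x_0)$, and let $D$ denote coordinate derivatives. It suffices to show that $Du$ is H\"older continuous near $z_0=(x_0,T^*)$, up to time $T^*$. Indeed, $u$ is H\"older continuous by Lemma \ref{time}, so the linear Schauder estimates applied to \eqref{app2} then bound all derivatives of $u$, and $u$ extends past $T^*$.

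Put $\omega=|D^2u|^2+|\partial_tu|^2$. For $z=(x,t)$ and a Euclidean cylinder $Q=Q_r(z)=B_r(x)\times(t-r^2,t)$ in $B_{R_0}(x_0)\times(0,T^*)$, let $(\cdot)_Q$ denote the mean and put
\[\Phi(z,r)=r+\big(|Du-(Du)_Q|^2\big)_Q.\]

\medskip\noindent{\bf Step 1.} $\Phi(z_0,r)\to0$ as $r\to0$.

Apply Lemma \ref{key} with $\lambda=\eps/2$ and $t_1=0$, and let $t_0\uparrow T^*$. Since $\omega\le C(H^2+1)$, the lower bound in \eqref{G} and Fatou's lemma give
\[\int_0^{T^*}\!\!\int_{B_{R_0/2}}\frac{\exp(-C_0|x-x_0|^2/(T^*-t))}{(T^*-t)^{n/2}}\,\omega\,dx\,dt<\infty.\]
Fix $\sigma\in(0,\frac12)$ and let $Q'=B_r(x_0)\times(T^*-r^2,T^*-\sigma r^2)$. On $Q'$ the weight is at least $r^{-n}\exp(-C_0/\sigma)$. So the parabolic Poincar\'e inequality gives
\[\big(|Du-(Du)_{Q'}|^2\big)_{Q'}\le Cr^{-n}\int_{Q'}\omega\to0.\]
As $Du$ is bounded, $\limsup_{r\to0}\Phi(z_0,r)\le C\sigma$, and $\sigma$ is arbitrary.

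\medskip\noindent{\bf Step 2.} $r^{-n}\int_{Q_{r/2}(z)}\omega\le C\Phi(z,r)$.

Let $P=(Du)_{Q_r(z)}$ and $F(x,\xi)=\frac1n(\eps+g^{ij}\langle\xi_i,\xi_j\rangle)^{n/2}\sqrt{\det g}$. This function is smooth, and uniformly convex in $\xi$. Put
\[W=F_\xi(x,Du)-F_\xi(x,P),\qquad J=F(x,Du)-F(x,P)-F_\xi(x,P)(Du-P).\]
Then $|W|\le C|Du-P|$ and $0\le J\le C|Du-P|^2$. By \eqref{app}, $\partial_iW^i=\rho\sqrt{\det g}\,\partial_tu+O(1)$. Hence
\begin{gather*}
\partial_tJ=W^i\cdot\partial_i\partial_tu\le\partial_i(W^i\cdot\partial_tu)-c|\partial_tu|^2+C,\\
\begin{split}
\partial_k(W^i\cdot\partial_{ik}u-W^k\cdot\partial_{ii}u)&=\partial_kW^i\cdot\partial_{ik}u-\partial_kW^k\cdot\partial_{ii}u\\
&\ge c|D^2u|^2-C|\partial_tu|^2-C.
\end{split}
\end{gather*}
Combining the first inequality with a small multiple of the second, we get $\partial_tJ+c\,\omega\le\partial_kY^k+C$, where $|Y|\le C|Du-P|\sqrt\omega$. Now multiply by the square of a cut-off function for $Q_{r/2}\subset Q_r$, integrate, and use Young's inequality.

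\medskip\noindent{\bf Step 3.} There are $\theta\in(0,\frac14)$ and $\delta>0$ such that $\Phi(z,r)<\delta$ implies $\Phi(z,\theta r)\le\frac12\Phi(z,r)$.

Given $\theta$, suppose that this fails along cylinders $Q_{r_k}(z_k)$, $z_k=(x_k,t_k)$, with $\delta_k^2:=\Phi(z_k,r_k)\to0$. Let $P_k$ be the mean of $Du$ there, and define on $Q_1$
\[v_k(y,\tau)=\frac{u(x_k+r_ky,t_k+r_k^2\tau)-r_kP_ky-c_k}{r_k\delta_k},\]
with $c_k$ chosen so that $(v_k)_{Q_{1/2}}=0$. Then $(|Dv_k|^2)_{Q_1}\le1$. By Step 2, $D^2v_k$ and $\partial_\tau v_k$ are bounded in $L^2(Q_{1/2})$. Along a subsequence, these converge weakly to $D^2v$ and $\partial_\tau v$ for some $v$, and $Dv_k\to Dv$ strongly in $L^2(Q_{1/2})$. With $B=F_{\xi\xi}/(\rho\sqrt{\det g})$, we have
\[\partial_\tau v_k=B(x_k+r_ky,P_k+\delta_kDv_k)\,D^2v_k+O(r_k/\delta_k),\qquad r_k\le\delta_k^2.\]
The coefficients are bounded and, along a further subsequence, converge in $L^2$ to a constant. So $v$ solves a linear system with constant positive definite coefficients, whose bounds do not depend on $\theta$. The interior estimate for such systems gives $(|Dv-(Dv)_{Q_\theta}|^2)_{Q_\theta}\le C\theta^2$. Therefore
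\[\tfrac12\le\limsup_{k\to\infty}\delta_k^{-2}\,\Phi(z_k,\theta r_k)\le\theta+C\theta^2,\]
which is false for small $\theta$.

\medskip
By Step 1 there is $r$ with $\Phi(z_0,r)<\delta$. By continuity, $\Phi(z,r)<\delta$ for all $z=(x,t)$ near $z_0$ with $t\le T^*$. Step 3 gives $\Phi(z,\theta^kr)\le2^{-k}\delta$ for these $z$ and all $k$. By Campanato's criterion, $Du$ is H\"older continuous near $z_0$.
\end{proof}

\section{Local and global existence}

We call a map \emph{regular} on a subset of $M\times[0,\infty)$ if, locally on that set,
\[|u(x,t)-u(y,t')|\le C\big(\operatorname{dist}(x,y)+|t-t'|^{1/2}\big).\]
In this section constants may also depend on $u_0$.

\begin{thm}\label{local}
For $u_0\in W^{1,n}(M,N)$ there are $T\in(0,\infty]$ and a weak solution $u$ of \eqref{flow} on $M\times[0,T)$, regular on $M\times(0,T)$, with the following properties.
\begin{enumerate}
\item[(i)] As $t\downarrow0$, $u(t)\to u_0$ in $W^{1,n}(M)$. If $u_0$ is locally Lipschitz on an open set $U$, then $u$ is regular on $U\times[0,T)$.
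\item[(ii)] If $T<\infty$, there is a nonempty finite set $S$ such that $u$ extends to a regular map on $(M\setminus S)\times(0,T]$. As $t\uparrow T$, $u(t)\to u(T)$ weakly in $W^{1,n}(M)$ and strongly in $W^{1,n}_{loc}(M\setminus S)$. Moreover,
\[E_n(u(T))\le E_n(u_0)-\tfrac12\eps_0\,\#S.\]
\end{enumerate}
\end{thm}

\begin{proof}
{\bf Step 1.} Approximation.

By the Poincar\'e inequality, the distance from the mollifications of $u_0$ to $N$ tends to zero uniformly. Projecting them to $N$, as in \cite{SU}, gives smooth maps $u_{0,j}\to u_0$ in $W^{1,n}$, with gradients locally uniformly bounded in $U$. Let $u_j$ be the maximal solution of \eqref{app} with $\eps=1/j$ and initial value $u_{0,j}$. We write $s_j,e_j,\kappa_j,\rho_j,T_j^*$ accordingly.

There is $c\in(0,\frac14]$, independent of $j$, with the following property. If $R\le R_0$ and $\int_{B_{2R}(x)}e_j(t_1)<\eps_0/2$, then for $t_1<t\le t_1+cR^2$ with $t<T_j^*$,
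\begin{equation}\label{star}
\int_{B_R(x)}e_j(t)\le\eps_0\qquad\text{and}\qquad s_j(\cdot,t)\le\frac{16}{t-t_1}\ \text{ on }B_{R/2}(x).
\end{equation}
The first bound comes from \eqref{loc}. The second is Lemma \ref{reg} with radius $\sqrt{t-t_1}$ and $K=1/(t-t_1)$.

Since $e_j(0)$ converges in $L^1$, one radius $R_1$ works at $t_1=0$ for all $x$ and $j$. By \eqref{star} and Lemma \ref{cont}, $T_j^*>cR_1^2$ and $ts_j\le16$ for $t\le cR_1^2$. Let $\Lambda_j(\tau)=\sup_{M\times[0,\tau]}ts_j$, with $\Lambda_j(\tau)=\infty$ if $\tau\ge T_j^*$. Pass to a subsequence for which $\Lambda_j(\tau)$ converges in $[0,\infty]$ for every rational $\tau>0$, and set
\[T=\sup\{\tau\in\mathbb Q_+:\ \lim_j\Lambda_j(\tau)<\infty\}\ge cR_1^2.\]
Taking further subsequences does not change $T$.

\medskip\noindent{\bf Step 2.} Passage to the limit.

Let $I\subset(0,T)$ be a compact interval. For large $j$, the $s_j$ are uniformly bounded on $M\times I$. By Lemma \ref{time}, a subsequence of $u_j$ converges locally uniformly on $M\times(0,T)$ to a regular map $u$. By \eqref{app} and \eqref{loc}, $\dv(\kappa_j\nabla u_j)$ is bounded in $L^2(M\times I)$. Hence $\int_I\int_M\kappa_j\langle\nabla u_j,\nabla(u_j-u)\rangle\to0$. Since $\kappa_j-|\nabla u_j|^{n-2}\to0$ uniformly and $\nabla u_j\rightharpoonup\nabla u$, it follows that
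\[\int_I\!\int_M|\nabla(u_j-u)|^n\le C\int_I\!\int_M\big\langle|\nabla u_j|^{n-2}\nabla u_j-|\nabla u|^{n-2}\nabla u,\nabla(u_j-u)\big\rangle\to0.\]
So we may assume that $u_j(t)\to u(t)$ in $W^{1,n}(M)$ for almost every $t<T$.

From now on $e=\frac1n|\nabla u|^n$ and $\rho=1-a+a|\nabla u|^{n-2}$. By \eqref{loc}, we may assume that $\sqrt{\rho_j}\,\partial_tu_j\rightharpoonup\zeta$ in $L^2(M\times(0,t))$ for each $t<T$. Put $v=\zeta/\sqrt\rho$ where $\rho>0$, and $v=0$ elsewhere. The strong convergence of the gradients gives $\rho_j\partial_tu_j\rightharpoonup\rho v$ and $e_j\partial_tu_j\rightharpoonup ev$ on $M\times I$. Thus \eqref{flow} and \eqref{EI} hold with $v$ in place of $\partial_tu$.

If $a<1$ or $n=2$, then $\rho_j$ is bounded below, so $\partial_tu_j\rightharpoonup v$ and $v=\partial_tu$. In the remaining case we must check \eqref{dq}. Let $u^h(t)=\frac1h\int_t^{t+h}u$ and $\varphi\in C_c^\infty(M\times(0,T))$. By \eqref{de}, on the support of $\varphi$ the function $\partial_te_j$ is the divergence of a field bounded in $L^2$ plus a function bounded in $L^1$. Integration by parts therefore gives
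\[\Big|\iint\varphi\,e_j\,\partial_t(u_j^h-u_j)\Big|\le C_\varphi\big(\|u_j^h-u_j\|_{L^\infty}+\|\nabla(u_j^h-u_j)\|_{L^2}\big),\]
with norms taken over that support. Letting $j\to\infty$ and then $h\to0$ yields $\iint\varphi\,e\,(\partial_tu^h-v)\to0$, which is \eqref{dq}.

\medskip\noindent{\bf Step 3.} The initial time.

Let $t=r^2\le cR_1^2$ and $\beta(x)=\sup_{t'\le t}\int_{B_r(x)}e_j(t')$. Then $\beta\le\eps_0$ by \eqref{star}. By \eqref{loc} and Fubini's theorem,
\[\beta(x)\le\int_{B_{2r}(x)}e_j(0)+\frac C{r^2}\int_0^t\!\!\int_{B_{2r}(x)}e_j,\qquad\text{so}\qquad\int_M\beta\le Cr^n.\]
Apply Lemma \ref{reg} on $P_r(x,t)$ with $(Kr^2)^{n/2}=\max\{r^n,\beta(x)/\eps_0\}$. Then Lemma \ref{time}, with radius $r/4$ and bound $16K$, gives
\[|u_j(x,t)-u_j(x,\tfrac{15}{16}t)|^n\le C(r^n+\beta(x)).\]
Thus $\|u_j(t)-u_j(\frac{15}{16}t)\|_{L^n}\le C\sqrt t$. Summing a geometric series and letting $j\to\infty$, we obtain $\|u(t)-u_0\|_{L^n}\le C\sqrt t$. Since $E_n(u(t))\le E_n(u_0)$, uniform convexity gives $u(t)\to u_0$ in $W^{1,n}$.

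If $x\in U$, choose $R\le R_1$ so small that $s_j(\cdot,0)\le R^{-2}$ on $B_R(x)$ for all large $j$. By \eqref{star} and Lemma \ref{reg}, $s_j\le16R^{-2}$ on $B_{R/2}(x)\times[0,cR^2]$. Together with Lemma \ref{time}, this proves (i).

\medskip\noindent{\bf Step 4.} The final time.

Let $T<\infty$. Since $1/(T-t)$ is not integrable, we can choose $t_k\uparrow T$ with
\begin{equation}\label{good}
(T-t_k)\int_M(\rho|v|^2)(\cdot,t_k)\to0,
\end{equation}
such that \eqref{flow} holds weakly on each slice $M\times\{t_k\}$ and $u_j(t_k)\to u(t_k)$ in $W^{1,n}$. We may assume that the energy densities $e(t_k)$ converge weakly to a measure $\mu$. Then $\mu(M)\le E_n(u_0)$, so the set
\[S=\{x\in M:\ \mu(\{x\})\ge\eps_0/2\}\]
is finite.

Let $x\notin S$. Choose $R\le R_0$ with $\mu(\overline B_{2R}(x))<\eps_0/2$. Then choose $k$ with $T<t_k+cR^2$ and $\int_{B_{2R}(x)}e(t_k)<\eps_0/2$. For large $j$, \eqref{star} applies with starting time $t_k$. It bounds $s_j$ uniformly on a fixed neighbourhood of $(x,T)$, as long as $u_j$ exists. If $S$ were empty, a finite covering and Lemma \ref{cont} would give $\lim_j\Lambda_j(\tau)<\infty$ for some rational $\tau>T$. So $S\neq\emptyset$.

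By the same bound and Lemma \ref{time}, $u$ extends regularly to $(M\setminus S)\times(0,T]$. By \eqref{EI}, $u(t)\rightharpoonup u(T)$ in $W^{1,n}(M)$. Lower semicontinuity gives
\[E_n(u(T))\le\mu(M\setminus S)\le E_n(u_0)-\tfrac12\eps_0\,\#S.\]

Finally, let $\eta\in C_c^\infty(M\setminus S)$. On its support, $\nabla u(t_k)$ is uniformly bounded and $|u(t_k)-u(T)|\le C_\eta\sqrt{T-t_k}$. We use convexity, and then test the equation at time $t_k$ with $\eta^2(u(t_k)-u(T))$:
\begin{align*}
\int_M\eta^2\big(e(t_k)-e(T)\big)&\le\int_M\eta^2|\nabla u(t_k)|^{n-2}\big\langle\nabla u(t_k),\nabla u(t_k)-\nabla u(T)\big\rangle\\
&\le C_\eta\sqrt{T-t_k}\,\big(1+\|(\sqrt\rho\,v)(t_k)\|_{L^2}\big).
\end{align*}
The right side tends to zero by \eqref{good}. Letting $j\to\infty$ in \eqref{loc}, we also have $\int_M\eta^2e(t)\le\int_M\eta^2e(t_k)+C_\eta(T-t_k)$ for $t_k<t<T$. Hence
\[\limsup_{t\uparrow T}\int_M\eta^2e(t)\le\int_M\eta^2e(T).\]
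With the weak convergence, this gives strong convergence in $W^{1,n}_{loc}(M\setminus S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{local} to $u_0$. If $T<\infty$, put $T_1=T$ and $S_1=S$, start again from $u(T_1)$, and repeat. Each singular point lowers the energy by at least $\eps_0/2$. So there are at most $2E_n(u_0)/\eps_0$ singular points, and the last solution exists for all time.

The pieces join continuously in $L^2$, and \eqref{EI} persists at each $T_k$ by lower semicontinuity. Hence they form a global weak solution. Since $u(T_k)$ is locally Lipschitz on $M\setminus S_k$, parts (i) and (ii) show that $u$ is regular across $(M\setminus S_k)\times\{T_k\}$. They also show that $u(t)\to u(T_k)$ in $W^{1,n}_{loc}(M\setminus S_k)$ from both sides. As $\nabla u$ is locally bounded there, the convergence holds in $W^{1,p}_{loc}(M\setminus S_k)$ for every $p<\infty$.
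\end{proof}

\end{document}
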